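\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\mathbf{Diag}}
\newcommand{\bx}[1]{\langle #1\rangle}

\title{Cutting wires: a short proof of the representation theorem\\
for partially traced categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the representation theorem of Malherbe, Scott and
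Selinger: a partially traced category embeds faithfully in a compact closed,
and hence totally traced, category, in a way that preserves and reflects the
trace. We assign to a string diagram a partial value, found by cutting enough
wires to break all cycles and then taking one trace. A single lemma shows that
this value does not depend on the cuts, and that it is unchanged when a box is
replaced by a diagram of the same value. The target is then a quotient of the
ordinary category of string diagrams, and no trace axiom has to be verified
for it.
\end{abstract}

\section{Introduction}

A trace, in the sense of Joyal, Street and Verity~\cite{JSV}, is an operation
of feedback on the morphisms of a monoidal category. In many examples feedback
makes sense only for some morphisms, for instance because it involves
inverting an operator. Haghverdi and Scott~\cite{HS} axiomatized this
situation by the notion of a partially traced category.

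A symmetric monoidal subcategory of a totally traced category inherits a
partial trace. The main result of Malherbe's thesis~\cite[Chapter~5]{Mal},
published with Scott and Selinger in~\cite{MSS}, is that there are no other
examples. The original proof develops a theory of monoidal and compact closed
paracategories, shows that a partial version of the Int construction gives
such a paracategory, and completes it to a category. Bagnol~\cite{Bag} found a
simpler proof, which Slavnov~\cite{Sla} adapted to Mix-categories. It takes the
morphisms from $A$ to $B$ to be equivalence classes of maps
$A\ot U\to B\ot U$. One then has to define composition, tensor and trace on
such maps, and establish the monoidal and trace axioms for the quotient.

Our aim is to remove these verifications. String diagrams already form a
compact closed category, and so does any monoidal quotient of them. The only
question is therefore whether a suitable quotient identifies too much. To
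answer it, we need to know what a diagram means in a partially traced category.
As pointed out in~\cite[Section~3.2]{MSS}, this is not obvious: the expressions
\[ h\circ\Tr^U(f)\circ g \qquad\text{and}\qquad
   \Tr^U\bigl((h\ot 1)\circ f\circ(g\ot 1)\bigr) \]
have the same diagram, and yet the second can be defined when the first is not.
We observe that the ambiguity disappears if all the feedback is performed at
once, and last. The proof of this, and with it the whole use of the partial
trace, comes down to one short calculation, Lemma~\ref{lem:subst}.

Several ingredients are borrowed. Categories of diagrams are standard
\cite{KL,JS,Sel}. So is writing a diagram as the trace of an acyclic one, which
underlies the coherence theorem for total traces~\cite{HHP,Kis}. Embedding a
partial structure in a quotient of a free one, with a partially defined
evaluation as the invariant, is Freyd's method for paracategories; see
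\cite{HM,Mal,MSS}. The closest earlier proof is Bagnol's, since a diagram with
its wires cut evaluates to one of his maps $A\ot U\to B\ot U$. What is added
here is the partial value of a diagram and its substitution lemma.

We quote two results, Proposition~\ref{prop:canonical} and
Theorem~\ref{thm:JS}. Neither involves partial traces. We do not use the Int
construction, or the coherence theorems for traced or compact closed
categories.

\section{Background}

This section fixes notation and recalls the standard facts about diagrams.
Categories are small. As in the statement of the theorem in~\cite{Mal},
monoidal categories are strict unless we say otherwise. The general case
follows in the usual way, by transporting the partial trace to an equivalent
strict category.

\subsection{Compact closed categories}

A symmetric monoidal category is \emph{compact closed} if each object $U$ has a
dual $U^*$, with maps $\eta:I\to U\ot U^*$ and $\varepsilon:U^*\ot U\to I$
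satisfying the two triangle identities. The axioms of a total trace are those
of Definition~\ref{def:ptrace} below, with all terms defined.

\begin{proposition}[\cite{JSV}]\label{prop:canonical}
A compact closed category is totally traced, by the \emph{canonical trace}
\[ \Tr^U(f)=(1_B\ot\varepsilon\sigma)\circ(f\ot 1_{U^*})\circ(1_A\ot\eta),
   \qquad f:A\ot U\to B\ot U. \]
Strong symmetric monoidal functors between compact closed categories preserve
this trace.
\end{proposition}

\subsection{Graphical language}

Let $\cC$ be a symmetric monoidal category.

\begin{definition}
A \emph{diagram} over $\cC$ consists of finitely many wires and boxes, as
follows.
\begin{itemize}
\item[-] A \emph{wire} is an oriented circle, or an interval oriented from its
  \emph{tail} to its \emph{head}. It is labelled by an object of $\cC$.
\item[-] A \emph{box} has a list of inputs labelled $A_1,\dots,A_m$ and a list
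  of outputs labelled $B_1,\dots,B_n$, where $m,n\geq 0$. It is itself labelled
  by a morphism $A_1\ot\dots\ot A_m\to B_1\ot\dots\ot B_n$ of $\cC$.
\item[-] Each input is attached to one head, and each output to one tail, with
  the same label. No end of a wire is attached twice.
\item[-] The unattached ends are arranged in two lists, the \emph{left} and
  \emph{right boundary}.
\end{itemize}
A boundary end labelled $A$ is recorded as $A^+$ if it is a tail on the left or
a head on the right, and as $A^-$ otherwise. We write $d:X\to Y$ when the
boundaries of $d$ are recorded by the lists $X$ and $Y$. Isomorphic diagrams
are identified; no embedding in the plane is involved.
\end{definition}

\begin{lemma}\label{lem:diag}
Lists of signed objects and diagrams form a compact closed category
$\Diag(\cC)$. The canonical trace of $d:X\ot W\to Y\ot W$ joins the ends $W$ on
the right to the ends $W$ on the left.
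\end{lemma}

\begin{proof}
The composite $e\circ d$ glues the right boundary of $d$ to the left boundary
of $e$. Heads meet tails, so the glued intervals merge into intervals and
circles. The tensor is disjoint union, with the boundaries concatenated. The
dual of a list is obtained by reversing its order and its signs. Identities,
symmetries, $\eta$ and $\varepsilon$ consist of plain intervals joining
corresponding entries. In each axiom, the two sides are glued from the same
pieces with the same connections, except that a connection may run through some
extra plain intervals. Inserting an interval in a wire does not change the
isomorphism class of a diagram, so the axioms hold. The last claim is read off
from the formula for the canonical trace.
\end{proof}

\begin{definition}
A list is \emph{positive} if all its signs are $+$, and we then omit the signs.
A diagram is positive if both of its boundaries are. A \emph{cycle} is a closed
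path that follows the orientation of the wires, and may cross a box from any
input to any output. In particular, each circle is a cycle. A positive diagram
without cycles is called \emph{progressive}.
\end{definition}

For a positive list $X=(A_1,\dots,A_n)$ we put $|X|=A_1\ot\dots\ot A_n$. Given
positive lists $X,Y$ and a morphism $f:|X|\to|Y|$, we write $\bx{f}:X\to Y$ for
the progressive diagram with a single box labelled $f$, whose inputs and
outputs are wired in order to the two boundaries. The following theorem is the
usual justification of string diagrams in symmetric monoidal categories.

\begin{theorem}[{\cite[Theorem~2.3]{JS}; see also \cite{Sel}}]\label{thm:JS}
The progressive diagrams form the free strict symmetric monoidal category
generated by the boxes. In particular, there is a unique strict symmetric
monoidal functor $d\mapsto|d|$ from progressive diagrams to $\cC$ that sends
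$X$ to $|X|$ and $\bx{f}$ to $f$.
\end{theorem}

We call $|d|$ the \emph{evaluation} of $d$.

\begin{remark}\label{rem:factor}
If $b$ is a box of a progressive diagram $k$, with label $f$, then
\[ k=h\circ(1_Z\ot\bx{f})\circ g, \]
where $g$ and $h$ are progressive and the displayed box is $b$. Indeed, put in
$g$ the boxes from which a directed path leads to $b$, and put in $h$ the other
boxes different from $b$. As there are no cycles, no wire runs backwards with
respect to the order $g,b,h$. The list $Z$ consists of the wires that go from
$g$ or the left boundary to $h$ or the right boundary.
\end{remark}

\section{Partially traced categories}

Here we recall the axioms, together with the easy half of the
characterization. For partially defined expressions $x$ and $y$, we write
$x\preceq y$ to mean that if $x$ is defined, then $y$ is defined and equal to
it. We write $x\simeq y$ (Kleene equality) if $x\preceq y$ and $y\preceq x$. An
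equation $x=y$ asserts that both sides are defined and equal.

\begin{definition}[\cite{HS}]\label{def:ptrace}
A \emph{partially traced category} is a symmetric monoidal category $\cC$ with
partial functions $\Tr^U:\cC(A\ot U,B\ot U)\rightharpoonup\cC(A,B)$ such that
the following hold for all morphisms of the appropriate types.
\begin{description}
\item[Naturality:]
  $h\circ\Tr^U(f)\circ g\preceq\Tr^U((h\ot 1_U)\circ f\circ(g\ot 1_U))$.
\item[Dinaturality:]
  $\Tr^U((1_B\ot g)\circ f)\simeq\Tr^{U'}(f\circ(1_A\ot g))$, where $g:U'\to U$.
\item[Vanishing I:] $\Tr^I(f)=f$.
\item[Vanishing II:] if $\Tr^V(f)$ is defined, then
  $\Tr^{U\ot V}(f)\simeq\Tr^U(\Tr^V(f))$.
\item[Superposing:] $g\ot\Tr^U(f)\preceq\Tr^U(g\ot f)$.
\item[Yanking:] $\Tr^U(\sigma_{U,U})=1_U$.
\end{description}
\end{definition}

\begin{proposition}[{\cite[Section~4.3]{Mal}}]\label{prop:sub}
Let $\cC$ be a symmetric monoidal subcategory of a totally traced category
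$\cE$. Declare the trace of a morphism of $\cC$ to be its trace in $\cE$ when
this lies in $\cC$, and to be undefined otherwise. This \emph{induced}
operation is a partial trace.
\end{proposition}

\begin{proof}
In naturality and superposing, the left side, when defined, is a morphism of
$\cC$. It is equal in $\cE$ to the trace on the right, which is therefore
defined. In each of the other axioms (under the stated hypothesis, for
vanishing~II), the two sides denote the same morphism of $\cE$, and each side
is defined exactly when that morphism lies in $\cC$.
\end{proof}

\section{A representation theorem}

We now prove the converse of Proposition~\ref{prop:sub}. Throughout this
section, $\cC$ is a partially traced category.

\subsection{The value of a diagram}

\begin{definition}
A \emph{cut} of a positive diagram $d:X\to Y$ is a finite set $S$ of interior
points of wires that meets every cycle. Order $S$, and let $W$ be the list of
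labels at its points. Severing the wires at these points creates one new tail
and one new head for each point. Append the new tails to the left boundary and
the new heads to the right boundary, in the chosen order. The result is a
progressive diagram
\[ d_S:X\ot W\to Y\ot W \]
whose canonical trace is $d$. We define
\[ v_S(d)\simeq\Tr^{|W|}(|d_S|):|X|\to|Y|. \]
\end{definition}

Cuts exist: take one point on each wire. Changing the order of $S$ conjugates
$|d_S|$ by a permutation of the factors of $|W|$, so by dinaturality it affects
neither the existence of $v_S(d)$ nor its value.

Suppose that $b$ is a box of a diagram $k$, with input list $X$ and output list
$Y$. For a diagram $d:X\to Y$, we write $k[d/b]$ for the result of deleting $b$
and gluing $d$ in its place.

\begin{lemma}[Substitution]\label{lem:subst}
Let $k$ and $d$ be positive diagrams, with cuts $T$ and $S$ respectively.
Suppose that $v_S(d)$ is defined, and that $b$ is a box of $k$ that has the
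same boundary lists as $d$ and is labelled $v_S(d)$. Then $T\cup S$ is a cut of
$k[d/b]$, and
\[ v_{T\cup S}(k[d/b])\simeq v_T(k). \]
\end{lemma}

\begin{proof}
Let $f=v_S(d)$, and let $V$ and $W$ be the lists of labels of $T$ and $S$. By
Remark~\ref{rem:factor}, we can write $k_T=h\circ(1_Z\ot\bx{f})\circ g$.
Severing $k[d/b]$ along $T$ and $S$, in this order, gives
\[ (h\ot 1_W)\circ(1_Z\ot d_S)\circ(g\ot 1_W). \]
This diagram is progressive, so $T\cup S$ is a cut. Let $\varphi$ be its
evaluation. Since $\Tr^{|W|}(|d_S|)=f$, superposing and naturality show that
$\Tr^{|W|}(\varphi)$ is defined, with
\[ \Tr^{|W|}(\varphi)=|h|\circ(1_{|Z|}\ot f)\circ|g|=|k_T|. \]
Hence vanishing II applies, and yields
\[ v_{T\cup S}(k[d/b])\simeq\Tr^{|V|\ot|W|}(\varphi)
   \simeq\Tr^{|V|}(|k_T|)\simeq v_T(k). \qedhere \]
\end{proof}

\begin{corollary}\label{cor:indep}
For any two cuts $S$ and $T$ of a positive diagram $d$, we have
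$v_S(d)\simeq v_T(d)$.
\end{corollary}

\begin{proof}
Both cuts can be compared with $S\cup T$, so it suffices to add one point $p$
to a cut $T$. Let $A$ be the label at $p$, and let $k$ be $d$ with a box $b$
labelled $1_A$ inserted at $p$. Then $T$ is a cut of $k$, and $|k_T|=|d_T|$ by
Remark~\ref{rem:factor}. Now $d=k[w/b]$, where $w:(A)\to(A)$ is a plain wire
through $p$. Severing $w$ at $p$ gives the symmetry on $(A,A)$, so
$v_{\{p\}}(w)=1_A$ by yanking. By Lemma~\ref{lem:subst},
\[ v_{T\cup\{p\}}(d)\simeq v_T(k)\simeq v_T(d). \qedhere \]
\end{proof}

We may therefore drop the subscript and speak of the \emph{value} $v(d)$ of a
positive diagram, which may be undefined. If $d$ is progressive, then the empty
cut and vanishing~I give
\begin{equation}\label{eq:prog}
 v(d)=|d|.
\end{equation}
If $d:X\ot W\to Y\ot W$ is progressive, then cutting its canonical trace at the
points where the ends were joined gives
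\begin{equation}\label{eq:trace}
 v(\Tr^W(d))\simeq\Tr^{|W|}(|d|).
\end{equation}

\subsection{The embedding}

\begin{theorem}[Representation theorem]\label{thm:main}
For every partially traced category $\cC$ there are a compact closed, and hence
totally traced, category $\cD$ and a faithful strong symmetric monoidal functor
$(F,m):\cC\to\cD$, injective on objects, that preserves and reflects the trace.
That is, for all $f:A\ot U\to B\ot U$ and $g:A\to B$,
\[ \Tr^U(f)=g \quad\Longleftrightarrow\quad
   \Tr^{FU}(m_{B,U}^{-1}\circ Ff\circ m_{A,U})=Fg. \]
\end{theorem}

\begin{proof}
Let $\sim$ be the equivalence relation on diagrams generated by the steps
\[ k\sim k[d/b], \]
where $k$ is any diagram, $b$ is a box of $k$, and $d$ is a positive diagram
with the same boundary lists as $b$ whose value is the label of $b$. Composing
or tensoring such a step with a fixed diagram gives another such step. Thus
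$\cD=\Diag(\cC)/{\sim}$ is a compact closed category, whose operations,
including the canonical trace, are computed on representatives.

For a positive diagram $d:X\to Y$ and a morphism $f:|X|\to|Y|$, we claim that
\begin{equation}\label{eq:key}
 d\sim\bx{f}\quad\Longleftrightarrow\quad v(d)=f.
\end{equation}
The implication from right to left is a single step, with $k=\bx{f}$. For the
other implication, note that a step does not change the boundaries. By
Lemma~\ref{lem:subst}, it does not change the value of a positive diagram
either, up to Kleene equality. So $d\sim\bx{f}$ implies
$v(d)\simeq v(\bx{f})=f$.

Define $FA=(A)$, and let $Ff$, $m_{A,B}$ and $m_I$ be the classes of
\[ \bx{f}:(A)\to(B),\qquad \bx{1_{A\ot B}}:(A,B)\to(A\ot B),\qquad
   \bx{1_I}:()\to(I). \]
By \eqref{eq:prog} and \eqref{eq:key}, two parallel progressive diagrams are
equal in $\cD$ if and only if they have the same evaluation. Hence $m_{A,B}$
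and $m_I$ are invertible, their inverses being the boxes with the same labels
and with inputs and outputs exchanged. Moreover, every axiom of a symmetric
monoidal functor is an equation between progressive diagrams. Evaluation turns
$Ff$ into $f$ and each $m$ into an identity, so both sides have the same
evaluation and the axiom holds. Likewise $Ff=Fg$ implies $f=g$, so $F$ is
faithful.

Finally, $m_{B,U}^{-1}\circ Ff\circ m_{A,U}$ is the class of a progressive
diagram $d:(A,U)\to(B,U)$ with $|d|=f$. By \eqref{eq:key} and \eqref{eq:trace},
\[ \Tr^{(U)}(d)\sim\bx{g}
   \quad\Longleftrightarrow\quad v(\Tr^{(U)}(d))=g
   \quad\Longleftrightarrow\quad \Tr^U(f)=g. \qedhere \]
\end{proof}

\begin{corollary}
Up to isomorphism, the partially traced categories are exactly the symmetric
monoidal subcategories of (not necessarily strict) totally traced categories,
with the induced partial trace.
\end{corollary}

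\begin{proof}
One direction is Proposition~\ref{prop:sub}. For the other, transport the
monoidal structure of $\cD$ along the isomorphisms $m$, so that the unit
becomes $FI$, the tensor of $FA$ and $FB$ becomes $F(A\ot B)$, and the other
tensors of objects stay as they are. The category remains compact closed and
$F$ becomes strict. By Proposition~\ref{prop:canonical} and
Theorem~\ref{thm:main}, $F$ identifies $\cC$ with a symmetric monoidal
subcategory carrying the induced partial trace.
\end{proof}

\subsection{Universal property}

The earlier constructions are free in a suitable sense, and so is this one,
although the theorem does not need it. Let $\cT$ be the full subcategory of
$\cD$ on the positive lists. It is totally traced and contains the image of
$F$.

\begin{proposition}
Let $\cE$ be totally traced, and let $H:\cC\to\cE$ be a strict symmetric
monoidal functor with $H(\Tr^U(f))\preceq\Tr^{HU}(Hf)$ for all $f$. There is a
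unique strict symmetric monoidal, trace preserving functor $L:\cT\to\cE$ such
that $L\circ F=H$ as monoidal functors.
\end{proposition}

\begin{proof}
Applying $H$ to all labels turns a positive diagram $d$ into a diagram $Hd$
over $\cE$, whose value is always defined. Put $LX=H|X|$ and $Ld=v(Hd)$. If
$v(d)=f$, then $v(Hd)=Hf$ by the hypothesis on $H$. So $H$ takes generating
steps of $\sim$ to generating steps over $\cE$, and $L$ is well defined by
Lemma~\ref{lem:subst} for $\cE$.

Over $\cE$, every positive diagram $e$ is equivalent to $\bx{v(e)}$. To compute
the value of a composite, tensor or trace, we may therefore replace each
argument by one box. Then \eqref{eq:prog} and \eqref{eq:trace} show that $L$
preserves these three operations. By \eqref{eq:prog}, it also preserves
identities and symmetries, sends $Ff$ to $Hf$, and sends each $m$ to an
identity.

For uniqueness, every positive diagram is a trace of a progressive one, and so
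is built from boxes, identities and symmetries. In $\cT$, each box $\bx{f}$ is
$Ff$ composed with isomorphisms built from $m$, so its image is forced.
\end{proof}

\section{Conclusions}

The representation theorem reduces to the fact that a string diagram has a
well-defined partial value, which is invariant under substitution. The value
also describes how $\cC$ sits inside the target. By \eqref{eq:key}, a diagram
$(A)\to(B)$ represents a morphism of $\cC$ precisely when one trace is defined,
namely the trace along any one of its cuts. The symmetry is essential to this
argument, since it lets us bring a severed wire to the boundary. We have not
considered braided or planar versions.

\end{document}
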